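# The charge of the polarized Dirac vacuum for an arbitrary subcritical charge distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl proved that, for a bounded, integrable, nonnegative external charge density, the renormalized vacuum polarization density integrates to the number of eigenvalues that have dived into the lower continuum. We treat, without ultraviolet cutoff, every finite signed measure whose atoms have modulus less than one. This includes molecules with point nuclei and arbitrarily large total charge. The nonlinear part of the density is a finite measure whose total mass is the spectral flow. Its singular part consists exactly of one point charge at each atom of the source, and we prove that this charge is given by the Wichmann–Kroll function.

## 1. Introduction

### 1.1 Setting

Let $D=-i\alpha\cdot\nabla+\beta$ on $L^2(\mathbb R^3;\mathbb C^4)$. For a finite signed Borel measure $\mu$, which includes the coupling constant, put
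$$V_\mu=\mu*|x|^{-1},\qquad H_\mu=D-V_\mu .$$
Call $\mu$ *regular* if $\mu\in L^1\cap L^\infty$, and *subcritical* if $|\mu(\{a\})|<1$ for every $a\in\mathbb R^3$.

For subcritical $\mu$, Esteban, Lewin and Séré [6, Theorem 1] proved that $H_\mu$ has a unique self-adjoint realization with domain in $H^{1/2}$. It is the norm-resolvent limit of $D-V_\mu\mathbf 1_{|V_\mu|\le j}$ as $j\to\infty$, and its essential spectrum is $(-\infty,-1]\cup[1,\infty)$. We always use this realization.

Write $R_z=(D-z)^{-1}$, $G_z=(H_\mu-z)^{-1}$ and $P_\gamma(H)=\mathbf 1_{(-\infty,\gamma)}(H)$. Let $\gamma\in(-1,1)\setminus\sigma(H_\mu)$. For regular $\mu$ and $V=V_\mu$,
$$P_\gamma(H_\mu)-P_\gamma(D)=Q_1+Q_2+Q_3+Q_{\ge4},$$
where
$$Q_n=-\frac1{2\pi}\int_{\mathbb R}R_{i\eta}(VR_{i\eta})^n\,d\eta,\qquad
Q_{\ge4}=-\frac1{2\pi}\int_{\mathbb R}(R_zV)^2G_z(VR_z)^2\Big|_{z=\gamma+i\eta}d\eta .$$

The renormalized density of [1, 2], in units of the electron charge, is $\rho^{\rm U}_\mu+\rho^{\rm nl}_{\mu,\gamma}$, with
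$$\rho^{\rm nl}_{\mu,\gamma}=\rho_3+\rho_{\ge4}. \tag{1}$$
Here $\rho_{\ge4}$ is the density of the trace class operator $Q_{\ge4}$, and
$$\rho_3(x)=(2\pi)^{-3}\iint e^{i(p-p')\cdot x}\operatorname{tr}_{\mathbb C^4}\widehat Q_3(p,p')\,dp\,dp' .$$
The term $Q_2$ contributes nothing. Charge renormalization turns $Q_1$ into the Uehling term, whose normalization plays no role below:
$$\widehat{\rho^{\rm U}_\mu}(k)=-\frac{\widehat\mu(k)}{2\pi}\int_0^1(1-t^2)\log\Big(1+\tfrac14(1-t^2)|k|^2\Big)dt .$$

We have $\log(1+c|k|^2)=|k|^2\int_0^c(1+c'|k|^2)^{-1}dc'$, and the integrand is the Fourier transform of a probability density. Hence $\rho^{\rm U}_\mu=\Delta(u*\mu)$ for a fixed $u\in L^1$. This distribution is defined for every finite measure and carries no total charge. The problem therefore concerns $\rho^{\rm nl}$.

### 1.2 Previous results

Hainzl [1] proved that, for regular $\mu\ge0$ and $\gamma$ just above $-1$, the integral of the density is the number of eigenvalues that have reached $-1$. The integrals of the linear and cubic terms are evaluated there as Fourier transforms at the origin.

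Later results in three dimensions use a regularization.

- With an ultraviolet cutoff, Hainzl, Lewin and Séré [3] expressed the charge as a generalized trace. Gravejat, Lewin and Séré [4] proved integrability of the self-consistent density and a charge formula, for $L^1$ sources of finite Coulomb energy.
- With Pauli–Villars regularization, integrability was proved in [5] for potentials in $L^1\cap H^1$.

All these hypotheses exclude point nuclei.

For a single point nucleus, Wichmann and Kroll [7] found an induced point charge by a formal calculation. Brown, Cahn and McLerran [8] rederived it from the massless theory; see also [9]. Audinet, Morellini, Levitt and Toulouse [10] found a delta contribution in a one-dimensional model. I know of no rigorous version of these results in three dimensions, even for one nucleus.

### 1.3 The new result

Let $N(\mu,\gamma)$ be the net number of eigenvalues of $H_{t\mu}$ that cross $\gamma$ downwards as $t$ runs from $0$ to $1$. This path is norm-resolvent continuous (Section 5), so the usual definition of spectral flow applies. Choose $0=t_0<\dots<t_m=1$ and $\gamma_j\in(-1,1)$ with $\gamma_j\notin\sigma(H_{t\mu})$ for $t\in[t_{j-1},t_j]$. With $\gamma_{m+1}=\gamma$,
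$$N(\mu,\gamma)=\sum_{j=1}^m\operatorname{tr}\big(P_{\gamma_{j+1}}(H_{t_j\mu})-P_{\gamma_j}(H_{t_j\mu})\big). \tag{2}$$

Let $\chi$ be a bounded radial probability density supported in the unit ball. Put $\chi_s=s^{-3}\chi(\cdot/s)$ and $\mu_s=\mu*\chi_s$, which is regular for $s>0$. Put $\mu_0=\mu$. For $|\nu|<1$ define
$$q(\nu)=2\sum_{k=1}^\infty k\int_0^\infty\Big(\operatorname{artanh}\frac{2\nu t}{k^2+t^2}-\frac{2\nu t}{k^2+t^2}\Big)\frac{t\,dt}{\sinh^2\pi t}. \tag{3}$$

**Theorem.** *Let $\mu$ be any subcritical finite signed measure, and let $\gamma\in(-1,1)\setminus\sigma(H_\mu)$. There is $r_{\mu,\gamma}\in L^1(\mathbb R^3)$, independent of $\chi$, such that the finite measure*
$$\rho^{\rm nl}_{\mu,\gamma}:=r_{\mu,\gamma}\,dx+\sum_a q\big(\mu(\{a\})\big)\,\delta_a \tag{4}$$
*has the following properties.*

1. *If $\mu$ is regular, (4) coincides with (1).*
2. *For small $s>0$ we have $\gamma\notin\sigma(H_{\mu_s})$, and the densities $\rho^{\rm nl}_{\mu_s,\gamma}$ are bounded in $L^1$. As $s\to0$ they converge to (4) against every bounded continuous function. If $\mu$ has no atoms, they converge in $L^1$.*
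3. *The total mass is the spectral flow:*
$$\int_{\mathbb R^3}r_{\mu,\gamma}\,dx+\sum_a q\big(\mu(\{a\})\big)=N(\mu,\gamma). \tag{5}$$

In particular, if $f\in C_c^\infty$ and $f(0)=1$, then
$$\lim_{R\to\infty}\big\langle\rho^{\rm U}_\mu+\rho^{\rm nl}_{\mu,\gamma},f(\cdot/R)\big\rangle=N(\mu,\gamma).$$

For regular $\mu\ge0$ the eigenvalues are monotone in $t$. If $\gamma$ lies below all gap eigenvalues of $H_\mu$, then $N$ counts those that have reached $-1$, and we recover Hainzl's theorem.

The function $q$ is odd and strictly increasing. So $\rho^{\rm nl}_{\mu,\gamma}$ is an $L^1$ function **if and only if** $\mu$ has no atoms. For $\mu\ge0$, the function $r_{\mu,\gamma}$ alone satisfies Hainzl's identity if and only if $\mu$ has no atoms.

The function $q(\nu)\approx0.02094\,\nu^3+0.00712\,\nu^5+\cdots$ is the one predicted in [7, 8]. What is new about it is the proof, and the fact that the same point charge appears at every atom of every subcritical source. For atoms of modulus greater than one there is no distinguished Dirac operator. The borderline modulus one is not treated here.

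The proof expands in loops with $n$ Coulomb potentials at arbitrary centres. Power counting bounds each loop by the inverse cube of the distance to the centres, which just fails to be integrable. We improve this bound away from two length scales, uniformly in the centres, and then sum the series.

### 1.4 Tools and conventions

We use the following known inequalities.

- The Kato–Seiler–Simon inequality $\|f(x)g(-i\nabla)\|_{\mathfrak S_p}\le C\|f\|_p\|g\|_p$ for $2\le p<\infty$ [13].
- Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$.
- The sharp bound ([11]; [12, Theorem 1.3])
$$\big\||x|^{-1/2}R_{i\eta}|x|^{-1/2}\big\|\le1,\qquad\eta>0. \tag{6}$$

The density of a trace class operator $X$ is defined by $\operatorname{tr}(fX)=\int f\rho[X]$, so that $\|\rho[X]\|_1\le\|X\|_{\mathfrak S_1}$. For a product of two Hilbert–Schmidt operators, it is the matrix trace of the composed kernel on the diagonal.

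Constants $C$ may depend on $\chi$. They do not depend on the parameters $n,\mathbf a,s,\Lambda,k$ introduced below.

## 2. Loop integrals

Let $n\ge3$, $\mathbf y=(y_1,\dots,y_n)\in\mathbb R^{3n}$ and $y_0=y_{n+1}=0$. Put
$$J=\prod_{i=0}^n|y_i-y_{i+1}|^{-2},\qquad \ell=\sum_{i=0}^n|y_i-y_{i+1}|\ge2\max_i|y_i| .$$
Let $\mathbb B=\{|y|\le\frac12\}$ and $\|U\|_{(p)}=\|U\|_{L^{p,\infty}(\mathbb R^3)}+\|U\|_{W^{1,\infty}(\mathbb B)}$.

**Lemma 1.** *Suppose all $p_i$ equal $3$, except that at most one equals $12/5$. Then*
$$\int J\prod_{i=1}^n|U_i(y_i)|\,d\mathbf y\le C^n\prod_{i=1}^n\|U_i\|_{(p_i)} .$$

*Proof.* Assume $U_i\ge0$ and that the norms equal one. Let $h=|y|^{-2}$, $h_0=h\mathbf 1_{\mathbb B}$ and $h_1=h-h_0$. Set $u_1=U_1h$ and $u_i=U_i\,(h*u_{i-1})$. The integral equals $\int u_{n-1}\,\big(h*(U_nh)\big)$.

Write $X_\theta=L^{1/\theta,\infty}$ and $e_i=1/p_i-1/3\in\{0,\frac1{12}\}$. By the weak Hölder inequality, $U_ih_1\in X_\theta$ for $\frac13+e_i\le\theta\le1$. Thus $U_nh\le h_0+U_nh_1\in L^{6/5}$, and the Hardy–Littlewood–Sobolev inequality gives $\|h*(U_nh)\|_2\le C$.

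By the weak forms of these two inequalities, $u\mapsto U_i(h*u)$ maps $X_\theta$ to $X_{\theta+e_i}$, uniformly for $\frac38\le\theta\le\frac23$. Since $h*h_0\le C(|y|^{-1}\mathbf 1_{\mathbb B}+h_1)$,
$$u_2\le C|y|^{-1}\mathbf 1_{\mathbb B}+CU_2h_1+U_2\big(h*(U_1h_1)\big).$$
By induction, for $i\ge2$,
$$\|u_i\|_{X_\theta}\le C^i\qquad\text{when}\quad\tfrac38+e_1+\dots+e_i\le\theta\le\tfrac23 .$$
Finally $X_{11/24}\cap X_{2/3}\subset L^2$, so $\|u_{n-1}\|_2\le C^n$. ∎

Taking $U_i=\mathbf 1_{\mathbb B}$ and scaling gives
$$\int_{\ell\le t}J\,d\mathbf y=j_nt^{n-2},\qquad j_n\le C^n. \tag{7}$$

For $\mathbf a=(a_1,\dots,a_n)$, let $d=d(x)=\min_i|x-a_i|$. Use (7) on $\{\ell\le d\}$, and the rescaled Lemma 1 on $\{\ell>d\}$. This gives
$$\int J\,\ell^{-\sigma}\prod_i|x+y_i-a_i|^{-1}d\mathbf y\le C^nd^{-2-\sigma},\qquad0\le\sigma\le\min\big(2,n-\tfrac52\big). \tag{8}$$

The free resolvent of mass $m\ge0$ has kernel
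$$R^m_{i\eta}(y)=(-i\alpha\cdot\nabla+m\beta+i\eta)\frac{e^{-E|y|}}{4\pi|y|},\qquad E=\sqrt{m^2+\eta^2}.$$
Hence $|R^m_{i\eta}(y)|\le|y|^{-2}e^{-E|y|/2}$ and $|\partial_mR^m_{i\eta}(y)|\le C|y|^{-1}e^{-E|y|/2}$. For $\Lambda\ge0$ define
$$\Gamma_n^\Lambda(\mathbf y)=-\frac1\pi\operatorname{Re}\int_\Lambda^\infty\operatorname{tr}_{\mathbb C^4}\prod_{i=0}^nR^1_{i\eta}(y_i-y_{i+1})\,d\eta .$$
Let $\Gamma_n^\flat$ be the same expression with mass $0$ and $\Lambda=0$. Integration in $\eta$ gives
$$|\Gamma_n^\flat|\le\frac{CJ}\ell,\qquad|\Gamma_n^\Lambda|\le\frac{CJ}{\ell}e^{-\ell/4},\qquad|\Gamma_n^\Lambda-\Gamma_n^\flat|\le C(1+\Lambda)J. \tag{9}$$

Write $\mathbf U(x,\mathbf y)=\prod_iU_i(x+y_i)$. For $n\ge4$ define
$$T_n^\Lambda[U_1,\dots,U_n](x)=\int\Gamma_n^\Lambda\,\mathbf U(x,\mathbf y)\,d\mathbf y,$$
and define $T_n^\flat$ likewise. For $n=3$ we use only $\Lambda=0$, and set
$$T_3^0=\int\Gamma_3^0\,\big(\mathbf U(x,\mathbf y)-\mathbf U(x,0)\big)d\mathbf y,$$
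$$T_3^\flat=\int\Gamma_3^\flat\,\big(\mathbf U(x,\mathbf y)-\mathbf 1_{\ell\le1}\mathbf U(x,0)\big)d\mathbf y-b_0\,\mathbf U(x,0),$$
where $b_0=\int(\Gamma_3^0-\mathbf 1_{\ell\le1}\Gamma_3^\flat)\,d\mathbf y$. In all cases,
$$T_n^\Lambda-T_n^\flat=\int(\Gamma_n^\Lambda-\Gamma_n^\flat)\,\mathbf U(x,\mathbf y)\,d\mathbf y. \tag{10}$$

The cutoff $\ell\le1$ in the integral defining $T_3^\flat$ may be replaced by $\ell\le t$ for any $t>0$. Indeed, the substitution $\mathbf y\mapsto\mathbf y/\eta$ shows that $\int_{t<\ell\le t'}\Gamma_3^\flat$ is a multiple of the real part of
$$\log\frac{t'}t\int\operatorname{tr}(\alpha\cdot p-i)^{-4}dp=8\pi\log\frac{t'}t\int_{\mathbb R}\frac{p^2\,dp}{(p-i)^4}=0 .$$
Consequently every $T_n^\flat$ is covariant under translations, rotations and dilations. The dilation law is
$$T_n^\flat\big[t^{-1}U_1(\cdot/t),\dots,t^{-1}U_n(\cdot/t)\big](x)=t^{-3}\,T_n^\flat[U_1,\dots,U_n](x/t). \tag{11}$$

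## 3. Regular sources

For $\mu\ge0$, parts (b) and (c) of the next lemma are the identities of [1]. We give a proof that covers signed sources.

**Lemma 2.** *Let $\mu$ be regular and $V=V_\mu$. Put $\rho_n=\rho[Q_n]$ for $n\ge4$.*

(a) *$\rho_n=T_n^0[V,\dots,V]$ for all $n\ge3$.*

(b) *$\int\rho_n=0$ for $n\ge4$. The same holds for $n=3$, provided $\rho_3\in L^1$.*

(c) *$\operatorname{tr}Q_{\ge4}=N(\mu,\gamma)$.*

*Proof.* The potential $V$ is bounded, Lipschitz and in $L^4$. For $\operatorname{Re}z$ in a compact subset of $(-1,1)$,
$$\|VR_z\|_{\mathfrak S_4}=O\big((1+|\operatorname{Im}z|)^{-1/4}\big).$$
So the integrands of $Q_{\ge4}$ and of $Q_n$, $n\ge4$, are $O(\eta^{-2})$ in trace norm. For $n\ge4$, part (a) follows from Fubini's theorem and $R_{\bar z}=R_z^*$. Part (b) follows from $n\operatorname{tr}R_z(VR_z)^n=\partial_z\operatorname{tr}(VR_z)^n$.

*Proof of (c).* The regularized determinant $\Delta(z)=\det_4(1-VR_z)$ (see [13, Chapter 9]) has no zeros on $\gamma+i\mathbb R$ and tends to $1$ at both ends of this line. It satisfies
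$$\Delta'/\Delta=-\operatorname{tr}\,(R_zV)^2G_z(VR_z)^2 .$$
Thus $\operatorname{tr}Q_{\ge4}$ is a winding number, hence an integer.

Replace $V$ by $tV$. This integer vanishes at $t=0$, and it is continuous in $t$ as long as $\gamma\notin\sigma(H_{t\mu})$. By the residue theorem, replacing $\gamma$ by $\gamma'$ adds $P_{\gamma'}(H_{t\mu})-P_\gamma(H_{t\mu})$ to $Q_{\ge4}$. Comparison with (2) proves (c).

*The cubic term.* Write $V(x)=\int e^{ik\cdot x}\tilde V(k)\,dk$. Since $\widehat\mu\in L^2\cap L^\infty$,
$$\tilde V\in L^1\cap L^{10/7},\qquad|k|^{1/3}\tilde V\in L^1\cap L^{5/3}. \tag{12}$$
With $R(p)=(\alpha\cdot p+\beta-i\eta)^{-1}$, set
$$f(\eta,p,\mathbf k)=\operatorname{tr}\big[R(p+k_1+k_2+k_3)R(p+k_2+k_3)R(p+k_3)R(p)\big],$$
and $\Theta(\mathbf k)=\int\big(\int f\,d\eta\big)dp$. By definition,
$$\rho_3(x)=-(2\pi)^{-4}\int e^{i(k_1+k_2+k_3)\cdot x}\,\Theta(\mathbf k)\prod_j\tilde V(k_j)\,d\mathbf k .$$

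Since $\int f(\eta,p,0)\,d\eta=0$, we may replace $f$ by $f(\cdot,\mathbf k)-f(\cdot,0)$. In the variables $(\eta,p)\in\mathbb R^4$ we have $R\in L^{9/2}$, and the resolvent identity gives $\|R(\cdot+k)-R\|_{L^3}\le C|k|^{1/3}$. Hölder's inequality yields
$$\|f(\cdot,\mathbf k)-f(\cdot,\mathbf k')\|_{L^1(\mathbb R^4)}\le C|\mathbf k-\mathbf k'|^{1/3}.$$
So the subtracted integral converges absolutely in all variables. Doing the $\eta$ integral last and returning to position space gives (a).

We also see that $\Theta$ is continuous and $|\Theta|\le C\sum_j|k_j|^{1/3}$. The Fourier transform of $\rho_3$ is a constant times
$$\iint\Theta(k_1,k_2,K-k_1-k_2)\,\tilde V(k_1)\tilde V(k_2)\tilde V(K-k_1-k_2)\,dk_1dk_2 .$$
Young's inequality, with $\frac35+\frac7{10}+\frac7{10}=2$, bounds this uniformly in $K$ by the norms in (12). Approximating $\tilde V$ by functions in $C_c$ shows that it is continuous in $K$.

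On the plane $k_1+k_2+k_3=0$, integrate $\partial_\eta\operatorname{tr}[R(p)R(p+k_2+k_3)R(p+k_3)]$ first in $\eta$ and then in $p$. After translating $p$ in each of the three terms, we obtain
$$\Theta(k_1,k_2,k_3)+\Theta(k_2,k_3,k_1)+\Theta(k_3,k_1,k_2)=0 .$$
Hence the Fourier transform vanishes at $K=0$, which proves (b). ∎

## 4. An integrable bound, uniform in the centres

Let $v_s=\chi_s*|x|^{-1}$ and $v_0=|x|^{-1}$. By Newton's theorem, $v_s(x)=|x|^{-1}$ for $|x|\ge s$, and
$$0\le v_s\le\min(|x|^{-1},C/s),\qquad|\nabla v_s|\le\min(|x|^{-2},C/s^2).$$
Write $T_n^\Lambda(\mathbf a,s;x)$ and $T_n^\flat(\mathbf a,s;x)$ for the loops with $U_i=v_s(\cdot-a_i)$. Put
$$L=s+\max_{i,j}|a_i-a_j|,\qquad\epsilon(t)=\min(t,1/t)^{1/4},$$
with the convention $\epsilon(d/L)=0$ if $L=0$.

**Proposition 3.** *For $d=d(x)>0$,*
$$|T_n^\Lambda|\le C^nd^{-7/2},\qquad|T_n^\Lambda-T_n^\flat|\le(1+\Lambda)C^nd^{-2},\qquad|T_n^\flat|\le C^nd^{-3}\epsilon(d/L). \tag{13}$$
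*Consequently there is $C_0\ge1$, depending only on $\chi$, such that*
$$|T_n^\Lambda|\le(1+\Lambda)C_0^n\,d^{-3}\big(\epsilon(d)+\epsilon(d/L)\big). \tag{14}$$

*Proof.* The second bound in (13) follows from (8)–(10).

For the first, use $|\Gamma_n^\Lambda|\le CJ\ell^{-3/2}$. If $n\ge4$, apply (8). If $n=3$, use $|\mathbf U(x,\mathbf y)-\mathbf U(x,0)|\le C\ell d^{-4}$ and (7) on $\{\ell\le d\}$. On $\{\ell>d\}$, estimate the two terms separately by Lemma 1 and (7).

For the third bound, we may assume $x=0$ and $d=1$ by (11). Then $\|U_i\|_{(3)}\le C$. Splitting at $\ell=1$ and using (7) and Lemma 1 gives, for arbitrary functions $U_i$,
$$|T_n^\flat[U_1,\dots,U_n](0)|\le C^n\prod_i\|U_i\|_{(p_i)}. \tag{15}$$
This settles the range $\frac14\le L\le64$.

*The case $L>64$.* Either $s\ge L/2$, or some $|a_j|\ge L/4$. In both cases some $U_j$ satisfies $U_j+|\nabla U_j|\le C/L$ on $\{|y|\le L/8\}$. Split this $U_j$ at $|y|=\sqrt L$. The inner part has $\|\cdot\|_{(3)}\le CL^{-1/2}$, so (15) applies to it. The outer part vanishes near $0$ and involves only loops with $\ell\ge\sqrt L$, so (9) and Lemma 1 apply to it. Thus $|T_n^\flat|\le C^nL^{-1/2}$.

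*The case $L<\frac14$.* Compare each $U_i$ with $U=|\cdot-a_1|^{-1}$. The difference is $O(L)$ in $W^{1,\infty}(\mathbb B)$, and
$$|U_i-U|\le CL^{1/4}\big(|y-a_i|^{-5/4}+|y-a_1|^{-5/4}\big).$$
Hence $\|U_i-U\|_{(12/5)}\le CL^{1/4}$. By covariance, $T_n^\flat[U,\dots,U](x)=c_n|x-a_1|^{-3}$ for a constant $c_n$. Telescoping in (15) and undoing the scaling, we find
$$\big|T_n^\flat-c_n|x-a_1|^{-3}\big|\le C^nd^{-3}(L/d)^{1/4}\qquad(d>4L).$$

It remains to show that $c_n=0$. Take $\mathbf a=0$ and $0<s<\frac14$. The bounds already proved show that $T_n^0(0,s;\cdot)\in L^1$ and
$$\int T_n^0(0,s;x)\,dx=4\pi c_n\log(1/s)+O(1)\qquad(s\to0).$$
The left side is zero by Lemma 2 applied to $\chi_s$. So $c_n=0$.

Finally, (14) follows from the first bound in (13) when $d\ge1$, and from the other two when $d\le1$. ∎

In particular $\tau_n:=T_n^\flat[v_1,\dots,v_1]$ belongs to $L^1$. Define
$$q_n=\int\tau_n\,dx .$$

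**Corollary 4.** *Fix $n,\Lambda,\mathbf a$ and let $s\to0$. If the $a_i$ are not all equal, then $T_n^\Lambda(\mathbf a,s)\to T_n^\Lambda(\mathbf a,0)$ in $L^1$. If they all equal $a$, then*
$$T_n^\Lambda(\mathbf a,s)\to T_n^\Lambda(\mathbf a,0)+q_n\delta_a$$
*against bounded continuous functions.*

*Proof.* Dominated convergence in $\mathbf y$ gives pointwise convergence of $T_n^\Lambda$ and $T_n^\flat$ wherever $d>0$. In the first case $L$ stays in a compact subset of $(0,\infty)$, so (14) gives an integrable majorant.

In the second case, $T_n^\flat(\mathbf a,s;x)=s^{-3}\tau_n((x-a)/s)$ converges to $q_n\delta_a$, and its pointwise limit is zero. By (13), the difference $T_n^\Lambda-T_n^\flat$ is dominated by a multiple of $\min(d^{-2},d^{-13/4})$. It therefore converges in $L^1$ to $T_n^\Lambda(\mathbf a,0)$. ∎

## 5. Summation and removal of the smearing

Let $\mu\ne0$ be subcritical. Since $\mu$ is finite, $\nu_*:=\sup_a|\mu(\{a\})|<1$. Put $W=V_{|\mu|}$ and $K_\eta=W^{1/2}R_{i\eta}W^{1/2}$, and for $\Lambda>0$ let
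$$\kappa_\Lambda(a,b)=\sup_{\eta\ge\Lambda}\big\||x-a|^{-1/2}R_{i\eta}|x-b|^{-1/2}\big\| .$$
Let $\|\cdot\|_{\rm op}$ denote the norm of a kernel as an operator on $L^2(|\mu|)$. The next lemma refines the bound $\|K_\eta\|<1$ for large $\eta$ proved in [6].

**Lemma 5.** *For $\eta\ge\Lambda$ we have $\|K_\eta\|\le\|\kappa_\Lambda\|_{\rm op}$. For each $0<c\le1$, the pointwise power $\kappa_\Lambda^c$ satisfies $\|\kappa_\Lambda^c\|_{\rm op}\to\nu_*$ as $\Lambda\to\infty$.*

*Proof.* For $f\in L^2$ put $f_a=|x-a|^{-1/2}W^{-1/2}f$. Then
$$\int\|f_a\|^2d|\mu|(a)=\|f\|^2,\qquad W^{1/2}f=\int|x-a|^{-1/2}f_a\,d|\mu|(a).$$
This gives the first claim.

Kato's inequality gives $\kappa_\Lambda\le\pi/2$ and $\||x-a|^{-1/2}R_{i\eta}\|\le C\eta^{-1/2}$. On the diagonal $\kappa_\Lambda=1$, since (6) is sharp.

For $a\ne b$, split each weight at distance $|a-b|/3$ from its centre. The terms containing a bounded piece are $O(\eta^{-1/2})$. The remaining term has separated supports, so it is exponentially small in Hilbert–Schmidt norm.

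Thus $\kappa_\Lambda^c\to\mathbf 1_{a=b}$ pointwise and boundedly, hence in $L^2(|\mu|\otimes|\mu|)$. The limiting kernel acts as multiplication by $|\mu|(\{a\})$, which has norm $\nu_*$. ∎

Fix $\theta\in(0,1)$ with $C_0^\theta\nu_*<1$. Then fix $\Lambda$ so large that
$$\|\kappa_\Lambda\|_{\rm op}<1,\qquad C_0^\theta\|\kappa_\Lambda^{1-\theta}\|_{\rm op}<1 .$$
Put $T_n=T_n^0$ for $n=3,4,5$, and $T_n=T_n^\Lambda$ for $n\ge6$.

**Lemma 6.** *There are functions $M_n$ such that $\|T_n(\mathbf a,s)\|_1\le M_n(\mathbf a)$ for all $s\ge0$, and*
$$\sum_{n\ge3}\int M_n\,d|\mu|^{\otimes n}<\infty .$$

*Proof.* For $n\le5$, (14) lets us take $M_n$ constant. For $n\ge6$, factor the loop at $R=R_{i\eta}$ as
$$\big(RU_1RU_2RU_3^{1/2}\big)\prod_{i=3}^{n-3}\big(U_i^{1/2}RU_{i+1}^{1/2}\big)\,\big(U_{n-2}^{1/2}RU_{n-1}RU_nR\big).$$

Fix the outer variable $x$ of either end factor. The squared $L^2$ norm of its kernel is bounded by a loop with five Coulomb potentials and weight $CJe^{-\eta\ell/2}$. By (8) with $\sigma=1$, its integral over $\eta$ is at most $Cd^{-3}$. The Cauchy–Schwarz inequality gives
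$$|T_n|\le Cd^{-3}\prod_{i=3}^{n-3}\kappa_\Lambda(a_i,a_{i+1}).$$

Take the geometric mean of this bound and (14), with weights $1-\theta$ and $\theta$. For every $L$ we have $\int d^{-3}\epsilon(d/L)^\theta dx\le Cn/\theta$. So we can take
$$M_n=C_{\Lambda,\theta}\,n\,C_0^{\theta n}\prod_{i=3}^{n-3}\kappa_\Lambda(a_i,a_{i+1})^{1-\theta}.$$
The integral of the product is at most $|\mu|(\mathbb R^3)^5\,\|\kappa_\Lambda^{1-\theta}\|_{\rm op}^{n-5}$, so the series converges. ∎

We now prove the theorem with $\sum_{n\ge3}q_n\nu^n$ in place of $q(\nu)$. Section 6 identifies this series with (3).

**Step 1: resolvents.** Let $V=\phi W$ be real and bounded, with $|\phi|\le1$. For $\eta\ge\Lambda$, the resolvent of $D-V$ is
$$G_{i\eta}=R_{i\eta}+R_{i\eta}W^{1/2}\phi\,(1-K_\eta\phi)^{-1}W^{1/2}R_{i\eta}. \tag{16}$$
The operator $W^{1/2}R_{i\eta}$ is compact, because $W^{1/2}\in L^4+L^8$. So the right side of (16) is norm continuous under almost everywhere convergence of $\phi$. By the truncation property recalled in §1.1, (16) also holds for $H_{t\mu}$, $0\le t\le1$.

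The functions $\phi_s=V_{\mu_s}/W$ satisfy $|\phi_s|\le1$, and they are continuous in $s\ge0$ wherever $W<\infty$. Hence $H_{t\mu_s}$ is jointly norm-resolvent continuous in $(t,s)\in[0,1]^2$. For small $s$, therefore, $\gamma\notin\sigma(H_{\mu_s})$ and the same partition and levels can be used in (2). This gives
$$N(\mu_s,\gamma)=N(\mu,\gamma). \tag{17}$$

**Step 2: a formula for the density.** Suppose that $s>0$ is small, or that $s=0$ and $\mu$ is regular. Let $V=V_{\mu_s}$, and let $G_z$ be the resolvent of $H_{\mu_s}$. After removing $Q_4+Q_5$ from $Q_{\ge4}$, the remaining integrand is
$$Y_s(z)=(R_zV)^3G_z(VR_z)^3 .$$

Deform the upper half of the contour to $[\gamma,i\Lambda]\cup[i\Lambda,i\infty)$. On the ray, (16) gives
$$Y_s(i\eta)=\sum_{j\ge1}S_{i\eta}\,\phi_s(K_\eta\phi_s)^j\,S_{-i\eta}^*,\qquad S_z=R_zVR_zVR_zW^{1/2}.$$
Since $\|S_{\pm i\eta}\|_{\mathfrak S_2}=O(\eta^{-1})$ for fixed $s$, this series can be integrated term by term in trace norm. Using Lemma 2(a) and $V=\int v_s(\cdot-a)\,d\mu(a)$, we obtain
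$$\rho^{\rm nl}_{\mu_s,\gamma}=-\frac1\pi\operatorname{Im}\int_{[\gamma,i\Lambda]}\rho[Y_s(z)]\,dz+\sum_{n\ge3}\int T_n(\mathbf a,s)\,d\mu^{\otimes n}(\mathbf a). \tag{18}$$
Fubini's theorem applies because $|\mu|*v_s$ and $|\mu|*|\nabla v_s|$ are bounded.

By Lemma 6, $\rho_3\in L^1$. Lemma 2 then gives
$$\int\rho^{\rm nl}_{\mu_s,\gamma}=N(\mu_s,\gamma). \tag{19}$$

**Step 3: the first term of (18) converges in $L^1$.** Write
$$Y_s(z)=S_z\,\phi_s\,(W^{1/2}G_zW^{1/2})\,\phi_s\,S_{\bar z}^* .$$
On the segment, $|R_z(y)|\le c'|y|^{-2}e^{-c|y|}$ for some $c,c'>0$. Together with $|V|\le W$, this bounds the kernel of $S_z$ independently of $s$ and $z$. The squared $L^2$ norm of the majorant is a multiple of
$$\iint Je^{-c\ell}\prod_{i=1}^5W(x+y_i)\,d\mathbf y\,dx .$$
This is finite by (8) with $\sigma=0$ and $\sigma=2$, since $\int\min(d^{-2},d^{-4})\,dx$ is bounded uniformly in the five centres. By dominated convergence, $S_z$ converges in $\mathfrak S_2$ as $s\to0$. So does $S_{\bar z}$.

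The middle factor converges strongly and boundedly. To see this, put $z_0=i\Lambda$ and use
$$G_z=G_{z_0}+(z-z_0)G_{z_0}\big(1+(z-z_0)G_z\big)G_{z_0}.$$
Apply (16) to each $G_{z_0}$, and the norm convergence from Step 1 to $G_z$.

Thus $Y_s(z)\to Y_0(z)$ in trace norm, boundedly on the segment.

**Step 4: conclusion.** Define $r_{\mu,\gamma}\in L^1$ to be the right side of (18) at $s=0$. This formula does not involve $\chi$, and any two profiles admit a common $\Lambda$. Assertion 1 follows from Step 2.

The restriction of $\mu^{\otimes n}$ to the diagonal $a_1=\dots=a_n$ is $\sum_a\mu(\{a\})^n\delta_{(a,\dots,a)}$. By Step 3, Corollary 4, Lemma 6 and dominated convergence, the densities (18) are bounded in $L^1$ and
$$\rho^{\rm nl}_{\mu_s,\gamma}\longrightarrow r_{\mu,\gamma}\,dx+\sum_a\sum_{n\ge3}q_n\,\mu(\{a\})^n\,\delta_a$$
against bounded continuous functions. The double sum converges absolutely, because $|q_n|\le M_n(a,\dots,a)$.

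If $\mu$ has no atoms, the diagonals are null sets and the convergence holds in $L^1$. This proves assertion 2. Testing against the constant function $1$ and using (17) and (19) proves assertion 3.

## 6. The point charge

It remains to show that the numbers $q_n=\int\tau_n$ are the Taylor coefficients of (3). As in [8], the computation takes place in the massless theory. Write $v=v_1$, and let $[\,\cdot\,]_n$ denote the coefficient of $\nu^n$.

By the partial wave decomposition [14, §4.6], $-i\alpha\cdot\nabla-\nu v$ is the direct sum, over $k\ge1$, of $4k$ copies of
$$h_k=-i\sigma_3\partial_r-\sigma_2\,\frac kr-\nu v(r)\quad\text{on }L^2(\mathbb R_+;\mathbb C^2).$$
Both endpoints are in the limit point case. For $\eta>0$ put
$$\vartheta=r\partial_r,\qquad t=\eta r,\qquad g=\nu rv(r),\qquad Z=t-ig,$$
$$\Omega=\sqrt{t^2+k^2},\qquad\omega=\sqrt{Z^2+k^2},\qquad A_0=\frac k{Z+\omega}.$$

The equation $h_ku=i\eta u$ reads $\vartheta u_1=-Zu_1+ku_2$ and $\vartheta u_2=ku_1+Zu_2$. The ratios $A=-u_2/u_1$ and $B=u_1/u_2$ satisfy, respectively,
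$$\vartheta A=kA^2+2ZA-k,\qquad\vartheta B=k-2ZB-kB^2. \tag{20}$$

### 6.1 Estimates for the Riccati equations

**Lemma 7.** *There is $\delta>0$ with the following property. For every complex $C^1$ function $g$ with $|g|+|\vartheta g|\le3\delta k$, the equations (20) have solutions $A=A_0(1+a)$ and $B=A_0(1+b)$ such that*
$$|a|\le\tfrac13,\quad|b|\le\tfrac35,\quad|a|+|b|\le\frac C\Omega,\quad|\partial_\eta a|\le\frac{Cr}{\Omega^2},\quad|1+AB|\ge1 .$$
*They depend holomorphically on $g$. Within this class, pointwise convergence of $(g,\vartheta g)$ implies pointwise convergence of $A$, $B$, $\partial_\eta A$ and $A|_{\eta=0}:=\lim_{\eta\downarrow0}A$.*

The lemma applies to $g=\nu rv$ for complex $\nu$ with $|\nu|\le\delta k$.

*Proof.* Put $\xi=\vartheta Z/\omega$. Then
$$\omega=\Omega(1+O(\delta)),\qquad A_0=\frac{k}{t+\Omega}(1+O(\delta)),\qquad\xi=\frac t\Omega+O(\delta),$$
and $0\le t/\Omega\le\min(1,\Omega/2)$. The equations become
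$$\vartheta a=(2\omega+\xi)a+\xi+kA_0a^2,\qquad\vartheta b=-(2\omega-\xi)b+\xi-kA_0b^2 .$$

Solve them by variation of constants, the first from $r=\infty$ and the second from $r=0$. Up to $O(\delta)\Omega$, the damping rates have real parts at least $2\Omega$ and $\frac32\Omega$. The sources are bounded by $(\frac12+|a|^2+O(\delta))\Omega$, and likewise for $b$. Now
$$\frac{\frac12+\frac19}{2}<\frac13,\qquad\frac{\frac12+\frac9{25}}{3/2}<\frac35 .$$
So for small $\delta$ the two integral maps preserve the sup-norm balls of radii $\frac13$ and $\frac35$. They are contractions there, with constants $\frac13+O(\delta)$ and $\frac45+O(\delta)$. Since $\arcsin\frac13+\arcsin\frac35<\frac\pi2$, we also get $\operatorname{Re}AB\ge0$.

The same argument works for complex $\eta$ near any positive value. This gives holomorphic dependence on $g$ and $\eta$, and shows that $\partial_\eta a$ is bounded in $r$.

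Next absorb the quadratic terms into the damping rates. The rates then have real parts at least $\frac32\Omega$ and $\frac45\Omega$, and the source $\xi$ is bounded. Since $\Omega$ increases with $r$, we get $|a|\le C/\Omega$. Since $\Omega\ge(k+t)/2$,
$$|b|\le C\int_0^1x^{2k/5-1}e^{-2t(1-x)/5}dx\le C/\Omega .$$

Differentiating the equation for $a$ gives
$$\vartheta\,\partial_\eta a=(2\omega+\xi+2kA_0a)\,\partial_\eta a+O(r/\Omega).$$
The rate has real part at least $\frac54\Omega$, so
$$|\partial_\eta a(r)|\le\frac C{\Omega(r)}\int_r^\infty(r/r')^{5\Omega(r)/4}dr'\le\frac{Cr}{\Omega(r)^2}.$$

Finally, convergence of $A$ and $B$ follows from dominated convergence applied to the iterates. Cauchy's formula in $\eta$ gives convergence of $\partial_\eta A$. The uniform bound on $\partial_\eta A$ gives convergence at $\eta=0$. ∎

Both $Z+kA$ and $Z+kB$ have real part at least $\Omega/3$. So for real $\nu$, the solutions in the directions $(1,-A)$ and $(B,1)$ are square integrable at $\infty$ and at $0$, respectively.

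The Green kernel of $h_k$ at $(r+0,r)$ equals $i\Pi\sigma_3$, where $\Pi$ projects onto $(1,-A)$ along $(B,1)$. Its trace is $i\Sigma_k$, where
$$\Sigma_k=\frac{1-AB}{1+AB}=\frac Z\omega+O\big(k^2\Omega^{-3}\big),\qquad|\nu|\le\delta k. \tag{21}$$
The jump $i\sigma_3$ of the kernel across the diagonal does not depend on $\nu$. Hence its Taylor coefficients of positive order are continuous kernels.

### 6.2 The charge in a shell

The equations (20) give $\vartheta(1+AB)=k(A-B)(1+AB)$. A direct calculation then shows that
$$\vartheta X=2(kA+Z)X+F\quad\Longrightarrow\quad\vartheta\,\frac{BX}{1+AB}=kX+\frac{BF}{1+AB}. \tag{22}$$

For real $\nu$ define
$$p_k(r)=-\frac1\pi\operatorname{Im}\Big(\int_0^\infty\frac{B\,\partial_\eta A}{1+AB}\,d\eta+\frac12\log A\big|_{\eta=0}\Big).$$
We claim that
$$\frac1\pi\operatorname{Im}\int_0^\infty\Big(\Sigma_k-\frac Z\omega\Big)d\eta=p_k'(r),\qquad\big|[p_k(r)]_n\big|\le C_nk^{-n-1}. \tag{23}$$

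For the identity, apply (22) with $X=\partial_\eta A$ and $F=2rA$. This gives
$$\Sigma_k-1=-\partial_r\frac{B\,\partial_\eta A}{1+AB}+\frac kr\,\partial_\eta A .$$
At $\eta=0$ we have $\vartheta|A|^2=2k\operatorname{Re}A\,(|A|^2-1)$, and $\operatorname{Re}A$ is bounded below by a positive constant. Since $A$ is bounded, $|A|=1$ there. Then (20) gives $k\operatorname{Im}A=\frac12\vartheta\arg A+g$ at $\eta=0$. Therefore
$$\frac1\pi\operatorname{Im}\int_0^\infty(\Sigma_k-1)\,d\eta=p_k'-\frac g{\pi r}.$$
Since $\operatorname{Im}\int_0^\infty(Z/\omega-1)\,d\eta=-g/r$, the identity follows.

For the bound, replace $A$ and $B$ by $A_0$ in the bracket defining $p_k$. The result is $-\frac12\log(2\omega/k)|_{\eta=0}$, which is real for real $\nu$. By Lemma 7, the difference of the two brackets is holomorphic and $O(1/k)$ on $|\nu|\le\delta k$. Cauchy's estimate completes the proof of (23).

Now let $\mathcal S=\{r_1<|x|<r_2\}$ and $n\ge3$. The operator $\mathbf 1_{\mathcal S}R^0_{i\eta}(vR^0_{i\eta})^n\mathbf 1_{\mathcal S}$ is trace class, since it contains at least four factors in $\mathfrak S_4$. Its trace can therefore be computed in partial waves.

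Truncate the $\eta$ integral in $\Gamma_n^\flat$ at $\eta=M$. Dominated convergence gives
$$\int_{\mathcal S}\tau_n=\lim_{M\to\infty}\Big(\frac1\pi\operatorname{Im}\int_0^M\sum_k4k\int_{r_1}^{r_2}[\Sigma_k]_n\,dr\,d\eta-\delta_{n3}\,b_M\int_{\mathcal S}v^3\Big). \tag{24}$$
The numbers $b_M$ come from the subtraction in $T_3^\flat$ and do not depend on the shell.

By (21) and Cauchy's estimate, $[\Sigma_k-Z/\omega]_n=O(k^{2-n}\Omega^{-3})$. After multiplication by $k$, this is summable in $k$ and integrable in $\eta$. So its contribution to (24) is given by (23).

For the remaining term, regard $\Omega$ as a function of $t$. Then
$$[Z/\omega]_n=\frac{(-irv)^n}{n!}\,\Omega^{(n+1)}(t),\qquad|\Omega^{(j)}|\le C_j\Omega^{1-j}.$$
For even $n$ this coefficient is real and contributes nothing. For odd $n$ we have $\Omega^{(n)}(0)=0$, so the $\eta$ integral is a constant times
$$r^{n-1}v^n\sum_kk\,\Omega^{(n)}(Mr).$$
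For $n\ge5$ the sum is $O((Mr)^{3-n})$. For $n=3$ it is a Riemann sum converging to $-3\int_0^\infty x^3(1+x^2)^{-5/2}dx=-2$, so it contributes a constant multiple of $\int_{\mathcal S}v^3$.

It follows that $b_M$ converges, and that for some $c$ independent of the shell,
$$\int_{\mathcal S}\tau_n=\sum_k4k\,[p_k(r_2)-p_k(r_1)]_n+c\,\delta_{n3}\int_{\mathcal S}v^3 .$$
The left side and the sum stay bounded as $r_2\to\infty$, whereas $v^3\notin L^1$. Hence $c=0$.

By scaling, $p_k(r)$ equals the value at radius $1$ computed with the function $g(r\,\cdot)$. This function tends to $0$ as $r\to0$ and to the constant $\nu$ as $r\to\infty$, in the sense of Lemma 7. For $g=0$ all quantities are real, so $p_k=0$. Let $p_k^{\rm C}(\nu)$ denote the value for $g\equiv\nu$. Dominated convergence and Cauchy's formula in $\nu$ give
$$q_n=\sum_k4k\,[p_k^{\rm C}]_n. \tag{25}$$

### 6.3 The Coulomb value

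Let $g\equiv\nu$ be real and small, and put $w=\sqrt{k^2-\nu^2}-i\nu$. Now $A$ and $B$ depend only on $t$. By (20), the function $\Phi(t)=\exp\int_t^\infty kA\,dt'/t'$ solves
$$(\vartheta-w)(\vartheta+\bar w)\Phi=2t\,\vartheta\Phi,\qquad\Phi(\infty)=1 .$$
This is Kummer's equation for $(2t)^{-w}\Phi$, in the variable $2t$, with parameters $w$ and $1+w+\bar w$. Its second solution grows exponentially. The standard integral representation [15, §13.4] therefore gives
$$\Phi(t)=\frac1{\Gamma(w)}\int_0^\infty e^{-u}u^{w-1}\Big(1+\frac u{2t}\Big)^{\bar w}du .$$
Thus $\log\Phi\to0$ as $t\to\infty$, and
$$\log\Phi=-\bar w\log2t+\log\Gamma(w+\bar w)-\log\Gamma(w)+o(1)\qquad(t\to0).$$
Treat $k$ as a real parameter. Differentiation under the integral sign shows that both expansions may be differentiated in $k$, $\nu$ and $\log t$. In particular $A(0)=\bar w/k$.

Let $\mathcal E=k\partial_k+\nu\partial_\nu+t\partial_t$. The right side of the equation for $A$ is homogeneous of degree one in $(k,Z)$. Hence $X=\mathcal EA$ satisfies the hypothesis of (22) with $F=\vartheta A$. Also, $X$ vanishes at $t=0$ and at $t=\infty$, and $kX=\vartheta(1-\mathcal E)\log\Phi$. Integrating (22) against $dt/t$ gives
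$$\int_0^\infty\frac{B\,\partial_tA}{1+AB}\,dt=\lim_{t\to0}(1-\mathcal E)\log\Phi=\bar w-\log\Gamma(w)+w\psi(w)+\text{a real number},$$
where $\psi=\Gamma'/\Gamma$. Therefore
$$p_k^{\rm C}(\nu)=\frac1\pi\operatorname{Im}\Big(\log\Gamma(w)+\frac12\log w-w\psi(w)+w\Big). \tag{26}$$

Binet's formula [15, §5.9] states that
$$\psi(w)=\log w-\frac1{2w}-2\int_0^\infty\frac{t\,dt}{(t^2+w^2)(e^{2\pi t}-1)} .$$
Differentiating it and integrating by parts, we get
$$w^2\psi'(w)-w-\frac12=\int_0^\infty\frac w{w^2+t^2}\,\frac{\pi t^2}{\sinh^2\pi t}\,dt .$$
Since $dw/d\nu=-iw/\operatorname{Re}w$ and $|w|=k$, formula (26) yields
$$\frac{dp_k^{\rm C}}{d\nu}=\frac{\operatorname{Re}\big(w^2\psi'(w)-w-\frac12\big)}{\pi\operatorname{Re}w}=\int_0^\infty\frac{k^2+t^2}{(k^2+t^2)^2-4\nu^2t^2}\,\frac{t^2\,dt}{\sinh^2\pi t}.$$
As $p_k^{\rm C}(0)=0$,
$$p_k^{\rm C}(\nu)=\frac12\int_0^\infty\operatorname{artanh}\Big(\frac{2\nu t}{k^2+t^2}\Big)\frac{t\,dt}{\sinh^2\pi t}.$$

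By (25), $q_n=0$ for even $n$, and for odd $n\ge3$,
$$q_n=\frac2n\sum_kk\int_0^\infty\Big(\frac{2t}{k^2+t^2}\Big)^n\frac{t\,dt}{\sinh^2\pi t}\in(0,q_3].$$
Tonelli's theorem gives $\sum_{n\ge3}q_n\nu^n=q(\nu)$ for $|\nu|<1$. This completes the proof of the theorem. ∎

## References

1. C. Hainzl, *On the vacuum polarization density caused by an external field*, Ann. Henri Poincaré 5 (2004); arXiv:math-ph/0307002.
2. C. Hainzl, H. Siedentop, *Non-perturbative mass and charge renormalization in relativistic no-photon quantum electrodynamics*, Commun. Math. Phys. 243 (2003); arXiv:math-ph/0303043.
3. C. Hainzl, M. Lewin, É. Séré, *Existence of a stable polarized vacuum in the Bogoliubov–Dirac–Fock approximation*, Commun. Math. Phys. 257 (2005).
4. P. Gravejat, M. Lewin, É. Séré, *Ground state and charge renormalization in a nonlinear model of relativistic atoms*, Commun. Math. Phys. 286 (2009); arXiv:0712.2911.
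5. P. Gravejat, C. Hainzl, M. Lewin, É. Séré, *Construction of the Pauli–Villars-regulated Dirac vacuum in electromagnetic fields*, Arch. Ration. Mech. Anal. 208 (2013); arXiv:1204.2893.
6. M. J. Esteban, M. Lewin, É. Séré, *Dirac–Coulomb operators with general charge distribution I. Distinguished extension and min-max formulas*, Ann. H. Lebesgue 4 (2021); arXiv:2003.04004.
7. E. H. Wichmann, N. M. Kroll, *Vacuum polarization in a strong Coulomb field*, Phys. Rev. 101 (1956), 843–859.
8. L. S. Brown, R. N. Cahn, L. D. McLerran, *Vacuum polarization in a strong Coulomb field. I. Induced point charge*, Phys. Rev. D 12 (1975), 581.
9. A. I. Mil'shtein, V. M. Strakhovenko, *Density of induced charge in a strong Coulomb field*, Sov. Phys. JETP 57 (1983), 722.
10. T. Audinet, U. Morellini, A. Levitt, J. Toulouse, *Vacuum polarization in a one-dimensional effective quantum-electrodynamics model*, arXiv:2411.07246.
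11. T. Kato, *Holomorphic families of Dirac operators*, Math. Z. 183 (1983).
12. N. Arrizabalaga, J. Duoandikoetxea, L. Vega, *Self-adjoint extensions of Dirac operators with Coulomb type singularity*, J. Math. Phys. 54 (2013); arXiv:1211.5476.
13. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
14. B. Thaller, *The Dirac Equation*, Springer, 1992.
15. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
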